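\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,slashed,parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{examps}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{Dom}
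\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The index formula for Rockland operators by localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Mohsen's index formula for differential operators satisfying the Rockland condition on a closed filtered manifold. Besides hypoellipticity and the maximal estimate, it uses only elementary analysis and topological $K$-theory.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed manifold with a filtration $0=H^0\subseteq\cdots\subseteq H^r=TM$ compatible with the Lie bracket, and give order $j$ to the sections of $H^j$. The principal symbol of a differential operator $D$ at $x\in M$ is then an invariant operator $\sigma_x(D)$ on a graded nilpotent group $G_x$, whose isomorphism class may vary with $x$. If the symbol satisfies the Rockland condition, then $D$ and its formal adjoint $D^t$ are hypoelliptic \cite{HN,Me,DH}, and one can ask for a formula for
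$$\Ind_a(D)=\dim\ker D-\dim\ker D^t.$$

For contact manifolds the answer is due to van Erp \cite{vE} and to Baum and van Erp \cite{BvE}. For an arbitrary filtration it is due to Mohsen \cite{Mo}. He enlarges $G_x$ to a group $\bar G_x$ with a distinguished representation $\pi_x^+$ on $L^2(G_x)$, and combines $\sigma_x(D)$ with a Dirac operator. In the representation $\pi_x^+$ this yields a class in $K^*(M)$, and the index is the integral of its Chern character against the Todd class. The proof in \cite{Mo} first reduces the problem, through a double deformation groupoid and the Atiyah--Singer theorem, to the inversion of the Connes--Thom isomorphism. The inversion requires a symbol calculus on bundles of groups, the openness of the Rockland condition, the ideal structure of $C^*\bar G$, and a deformation to the Heisenberg group, where \cite{BvE} applies.

Other index theorems in this setting were proved by Ewert \cite{Ew}, Tian \cite{Ti} and Kasparov \cite{Ka24}, and for maximally hypoelliptic operators by Mohsen \cite{Mo2}. Kasparov's proof is a short argument in $KK$-theory. These results are expressed through the class of the symbol in the $K$-theory of a group $C^*$-algebra and a Connes--Thom map, so an inversion is still needed to reach the explicit formula. Goffeng and Kuzmin \cite{GK} obtain explicit formulas for a class of manifolds with locally constant $G_x$ and flat coadjoint orbits. We know of no proof of the formula of \cite{Mo} other than the original one.

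In this article we prove it with none of the tools just listed. Written out, Mohsen's class is the index of a family of operators
$$B_x=c\,\sigma_x(\D)+\cl(v_x),\qquad \D=\begin{pmatrix}0&D^t\\ D&0\end{pmatrix},$$
where $c>0$ is small, $\cl$ is Clifford multiplication and $v_x:G_x\to\g_x$ is a proper map vanishing only at the origin. Now embed $M$ in $\R^N$ and consider the operators
$$c\,\D+\cl(p-y),\qquad p\in\R^N,$$
on $M$, where $y$ is the variable on $M$. We compute the index of this family in two ways. Contracting $y$ to $0$ gives $\Ind_a(D)$ times the Bott class. On the other hand, the potential vanishes only at $y=p$, and zooming in on this point gives the index of $(B_x)$ times the Thom class of the normal bundle. The formula is the Chern character of this equality. No index theorem is assumed. The one substantial analytic input is Theorem \ref{thm:max}, the regularity theorem that makes $\Ind_a(D)$ meaningful in the first place.

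The formula, the group $\bar G$ and its representation are Mohsen's, and the methods we combine are also known. The embedding is that of Atiyah and Singer \cite{AS}. Localisation by a potential goes back to Witten \cite{Wi}, and Furuta \cite{Fu} uses it in an embedding proof of the elliptic index theorem. Pairing an operator with a Clifford potential near the diagonal underlies Kasparov's Poincar\'e duality \cite{Ka88} and Higson's proof of the index theorem \cite{Hi}. The zoom is the nilpotent approximation of Rothschild and Stein \cite{RS}, which is also the geometric content of the tangent groupoid \cite{Co,vEY}. We compare resolvents on different Hilbert spaces in the manner of \cite{Po}, and we use Agmon's device of an extra variable \cite{Ag}.

Here is the plan.
\begin{enumerate}
\item Section \ref{sec:rock} states the regularity theorem and its rescaled form.
\item Section \ref{sec:pot} proves one estimate for a Rockland operator with a Clifford potential, valid both on $M$ and on $G_x$.
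\item Section \ref{sec:family} identifies Mohsen's class with the index of $(B_x)$.
\item Section \ref{sec:index} carries out the two computations and deduces the formula, Theorem \ref{thm:main}.
\item Appendix \ref{app} proves the two rescaling statements of Section \ref{sec:rock}.
\end{enumerate}

\section*{Notation}
\begin{itemize}
\item $\norm{\cdot}$ is an $L^2$ norm or an operator norm, and $\langle \xi\rangle=(1+|\xi|^2)^{1/2}$.
\item Gradings of Hermitian spaces are $\Z/2$-gradings, and $\hot$ is the graded tensor product. The grading operator is $\Gamma$. If $B$ is odd, $B^+$ is its part from even to odd vectors.
\item A Clifford module over a Euclidean space or bundle $E$ is a graded Hermitian space or bundle $S$ with a linear map $\cl:E\to\End(S)$ such that $\cl(\xi)$ is odd and self-adjoint and $\cl(\xi)^2=|\xi|^2$. It defines the class $\tau_S=[\cl(\xi)^+]\in K^0(E)$.
\item $K$-theory and cohomology have compact supports. The cohomological Thom class of an oriented bundle $E$ is $U_E$.
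\end{itemize}

\section{Rockland operators and their rescalings}\label{sec:rock}

\paragraph{Operators and symbols.}
Let $M$ be a closed manifold of dimension $d$ with a smooth positive density. Let $0=H^0\subseteq\cdots\subseteq H^r=TM$ be subbundles such that the bracket of a section of $H^j$ and a section of $H^l$ lies in $H^{j+l}$, where $H^j=TM$ for $j>r$. Then $\g=\bigoplus_j\g_j$, with $\g_j=H^j/H^{j-1}$, is a bundle of graded nilpotent Lie algebras. We give it a Euclidean metric for which the $\g_j$ are orthogonal. The simply connected group $G_x$ is identified with $\g_x$ by the exponential map and carries Lebesgue measure. Elements of $\g_x$ act on it as left invariant vector fields. The dilation $\alpha_t$ is multiplication by $t^j$ on $\g_j$.

Fix finitely many vector fields $X$, each with a weight $w(X)\in\{1,\dots,r\}$, such that those of weight $j$ are sections of $H^j$ and span it. Write $[X]_x\in\g_{x,w(X)}$ for the class of $X(x)$. The weight $|I|$ of a word $I=(X^1,\dots,X^m)$ is the sum of the weights of its letters. An operator of order at most $k$ between Hermitian bundles with unitary connections, and its symbol at $x$, have the form
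$$\sum_{|I|\le k}a_I\nabla_{X^1}\cdots\nabla_{X^m},\qquad \sigma_x=\sum_{|I|=k}a_I(x)[X^1]_x\cdots[X^m]_x,$$
where the $a_I$ are smooth bundle maps.

\paragraph{The Rockland condition.}
An operator $L$ of order $k$ satisfies the Rockland condition if, for each $x$ and each nontrivial irreducible unitary representation $\pi$ of $G_x$, both $\pi(\sigma_x(L))$ and $\pi(\sigma_x(L^t))$ are injective on smooth vectors. (In \cite{Mo} the closures are required to be injective, which implies this.)

\begin{theorem}[\cite{HN,Me,DH}]\label{thm:max}
An operator $L$ of order $k$ on a closed filtered manifold which satisfies the Rockland condition is hypoelliptic. Moreover, for every differential operator $L'$ of order at most $k$ there is $C$ such that $\norm{L'u}\le C(\norm{Lu}+\norm u)$ for all smooth $u$.
\end{theorem}

In this generality the result is \cite[Theorem A]{DH} together with the $L^2$-boundedness of operators of order zero.

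From now on $D:C^\infty(M,V_0)\to C^\infty(M,V_1)$ is a differential operator of order $k\ge1$ satisfying the Rockland condition. We let $\D$ be the odd symmetric operator on $V=V_0\oplus V_1$ with $\D^+=D$. It satisfies the Rockland condition, and so do its powers.

\paragraph{Rescaling.}
To $(x,t)\in M\times[0,1]$ we attach a space $Y$ and operators $X_t$, $\D_t$ on it:
$$\begin{array}{llll}
t>0:\quad&Y=M,\quad&X_t=t^{w(X)}\nabla_X,\quad&\D_t=t^k\D;\\[2pt]
t=0:&Y=G_x,&X_0=[X]_x,&\D_0=\sigma_x(\D).
\end{array}$$
They act on sections of $V$ if $t>0$, and on $V_x$-valued functions if $t=0$. The $X_t$ also act on scalar functions. In both cases $\D_t=\sum_{|I|\le k}t^{k-|I|}a_IX_t^I$, where $X_t^I$ is the product along the word $I$, and $a_I$ means $a_I(x)$ when $t=0$.

Given a smooth family of open embeddings $\kappa_x:G_x\to M$ with $\kappa_x(0)=x$, put $\kappa_{x,t}=\kappa_x\circ\alpha_t$ for $t>0$. Trivialise $\kappa_x^*V$ by parallel transport along rays. Pushing forward by $\kappa_{x,t}$, with the square root of the Jacobian as a factor, gives an isometry
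$$J=J_{x,t}:L^2(G_x,V_x)\to L^2(M,V).$$
We set $J_{x,0}=1$.

\begin{prop}\label{prop:chart}
One can choose $\kappa_x$ so that the coefficients of $J^*X_tJ$ and $J^*\D_tJ$ extend smoothly to $\g\times[0,1]$, with values $X_0$ and $\D_0$ at $t=0$. More precisely, one can take $\kappa_x=\kappa_x^0\circ\varrho$, where $\kappa_x^0$ is a chart near $0$ whose differential at $0$ is a splitting $\g_x\to T_xM$ of the filtration, and $\varrho$ is a radial diffeomorphism of $\g_x$ onto any sufficiently small ball, equal to the identity near $0$.
\end{prop}

For fixed $t$, both $J_{x,t}$ and its adjoint are strongly continuous in $x$. Whenever we take limits in $x$, we use local isometric trivialisations of the graded bundles involved.

\begin{prop}\label{prop:est}
\begin{enumerate}
\item There is $C$, independent of $(x,t)$, such that for $|I|\le k$, $\lambda\ge1$ and $u\in C_c^\infty$,
\begin{equation}\label{eq:est}
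\lambda^{k-|I|}\norm{X_t^Iu}\le C\big(\norm{\D_tu}+\lambda^k\norm u\big).
\end{equation}
\item $\D_t$ is essentially self-adjoint on $C_c^\infty$. Hence \eqref{eq:est} holds on the domain of its closure, which we again call $\D_t$.
\item Suppose that $(x_m,t_m)$ converges and that $u_m\in\dom\D_{t_m}$, with $\norm{u_m}+\norm{\D_{t_m}u_m}$ bounded. Then a subsequence of $J_{x_m,t_m}^*u_m$ converges in $L^2_{\mathrm{loc}}$.
\end{enumerate}
\end{prop}

Both propositions are proved in Appendix \ref{app}. Part 3 with $t=1$, applied in finitely many charts, shows that $\D$ has compact resolvent. Its kernel consists of smooth sections, so $\D^+$ is Fredholm of index $\Ind_a(D)$.

\section{Clifford potentials}\label{sec:pot}

\paragraph{Tame potentials.}
Let $S$ be a Clifford module over a Euclidean space $E$. A \emph{potential} at $(x,t)$ is a continuous map $\Phi:Y\to E$. For $c>0$ we consider the odd symmetric operator
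$$B=c\,\D_t+\cl(\Phi)$$
on compactly supported smooth sections of $V\hot S$. If $\Phi$ is constant the two terms anticommute. The next definition says that $\Phi$ is nearly constant on the length scale $\langle\Phi\rangle^{-1/k}$.

\begin{dfn}\label{def:tame}
A family of potentials, at possibly different points $(x,t)$, is \emph{tame} if for every $\eta>0$ there is $K$ with the following property. For each member $\Phi$ there are vectors $\Phi_\ell\in E$ and a locally finite family of real functions $\chi_\ell\in C_c^\infty(Y)$ such that $\sum\chi_\ell^2=1$, no point lies in more than $K$ of the supports, and on $\supp\chi_\ell$
$$|\Phi-\Phi_\ell|\le\eta\langle\Phi_\ell\rangle,\qquad |X_t^I\chi_\ell|\le K\langle\Phi_\ell\rangle^{|I|/k}\quad(1\le|I|\le k).$$
\end{dfn}

\begin{examps}\label{ex:tame}
\begin{enumerate}
\item A compact subset of $C(M,E)$ is tame at $t=1$, by equicontinuity.
\item Let $\omega:\g\to E$ be continuous and equal to a constant $e$ outside a compact set. Let $\omega_{x,t}:M\to E$ be $\omega\circ\kappa_{x,t}^{-1}$ on the image of $\kappa_{x,t}$, and $e$ elsewhere. Then the potentials $n+\omega_{x,t}$, with $n\in E$, $x\in M$ and $t\in\,]0,1]$, form a tame family.

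To see this, identify each $\g_x$ isometrically with one graded Euclidean space. On that space take a finite smooth partition $\sum\chi_\ell^2=1$ such that one function is supported where $\omega=e$ and the others have small compact supports. Transport it to $M$ by $\kappa_{x,t}$. The derivatives are bounded uniformly in $(x,t)$ by Proposition \ref{prop:chart}.
\end{enumerate}
\end{examps}

\begin{prop}\label{prop:pot}
Given a tame family and $\mu\in\,]0,1]$, there is $c_0>0$ such that the following holds for $0<c<c_0$ and every member $\Phi$. The operator $B$ is essentially self-adjoint, the domain of its closure lies in $\dom\D_t$, and on that domain
\begin{equation}\label{eq:pot}
\norm{\,|\Phi|u}\le3\norm{(B\pm i\mu)u},\qquad\norm{c\,\D_tu}\le4\norm{(B\pm i\mu)u}.
\end{equation}
\end{prop}

\begin{proof}
We invert $B+i\mu$ by freezing the potential. Take $\chi_\ell,\Phi_\ell$ for $\eta=\mu/4$, and put $R_\ell=(c\,\D_t+\cl(\Phi_\ell)+i\mu)^{-1}$. By anticommutation,
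$$\norm f^2=\norm{c\,\D_tR_\ell f}^2+(|\Phi_\ell|^2+\mu^2)\norm{R_\ell f}^2.$$
So $c\,\D_tR_\ell$, $|\Phi_\ell|R_\ell$ and $\mu\langle\Phi_\ell\rangle R_\ell$ have norm at most $1$.

The commutator $[\D_t,\chi_\ell]$ is a sum of terms $(X_t^{I'}\chi_\ell)X_t^{I''}$ with bounded coefficients, where $|I'|\ge1$ and $|I'|+|I''|\le k$. For $c\le1$, estimate \eqref{eq:est} with $\lambda=(\langle\Phi_\ell\rangle/c)^{1/k}$ gives
$$\norm{c[\D_t,\chi_\ell]u}\le C'Kc^{1/k}\big(\norm{c\,\D_tu}+\langle\Phi_\ell\rangle\norm u\big),$$
where $C'$ depends only on $\D$. Hence $\chi_\ell$ maps $\dom\D_t$ into the domain of the closure of $B$, and $\norm{c[\D_t,\chi_\ell]R_\ell}\le2C'Kc^{1/k}/\mu$.

For $f\in L^2$ with compact support, set $Rf=\sum_\ell\chi_\ell R_\ell\chi_\ell f$. The sum is finite, and
$$(B+i\mu)Rf-f=\sum_\ell\chi_\ell\cl(\Phi-\Phi_\ell)R_\ell\chi_\ell f+\sum_\ell c[\D_t,\chi_\ell]R_\ell\chi_\ell f.$$
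We have $\sum\norm{\chi_\ell f}^2=\norm f^2$. By the pointwise Cauchy--Schwarz inequality, the norm of $\sum\chi_\ell f_\ell$ satisfies $\norm{\sum\chi_\ell f_\ell}^2\le\sum\norm{f_\ell}^2_{L^2(\supp\chi_\ell)}$. So the first sum on the right has norm at most $\frac14\norm f$, and in the same way $\norm{Rf}\le\mu^{-1}\norm f$ and $\norm{\,|\Phi|Rf}\le\frac54\norm f$. At most $K$ terms of the second sum are nonzero at any point. Its norm is therefore at most $2C'K^{3/2}c^{1/k}\mu^{-1}\norm f$, which is at most $\frac14\norm f$ for small $c$.

Thus $R$ extends to all of $L^2$, with values in the domain of the closure, and $(B+i\mu)R=1+\mathcal E$ with $\norm{\mathcal E}\le\frac12$. The same holds with $-\mu$. So the closure of $B$ is self-adjoint and $(B+i\mu)^{-1}=R(1+\mathcal E)^{-1}$, which proves the first inequality. The distribution $c\,\D_tu=Bu-\cl(\Phi)u$ is then in $L^2$. This gives $u\in\dom\D_t$ and the second inequality.
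\end{proof}

We write $\rho_\mu(B)=\mu(B+i\mu)^{-1}$. A self-adjoint operator is invertible exactly when $\norm{\rho_\mu(B)}<1$. By \eqref{eq:pot},
\begin{equation}\label{eq:inv}
|\Phi|\ge\epsilon\ \text{ everywhere}\quad\Longrightarrow\quad\norm{\rho_\mu(B)}\le3\mu/\epsilon.
\end{equation}
Taking $\mu<\epsilon/3$, we see that a tame family which is bounded away from zero gives invertible operators for all small $c$.

\paragraph{The index of a family.}
Let $P$ be a compact space and $P_0\subseteq P$ a closed subset. Let $(B_p)$ be odd self-adjoint operators on a graded Hilbert bundle over $P$, with compact norm continuous resolvent, and invertible over $P_0$. The Fredholm family $B^+$ has an index $\ind B\in K^0(P,P_0)$.

We use the usual properties of this index \cite{At,AS}. It is homotopy invariant, it is compatible with excision, and it does not change when $B$ is multiplied by a positive constant. It is also multiplicative: the index of $B\hot1+1\hot\cl(\xi)$, where $\xi$ runs over a vector bundle with Clifford module $S$, is $\ind B\cdot\tau_S$. Finally, it is stable in the following sense.

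\begin{lem}\label{lem:stab}
Let $A$, $B$ be two such families. Let $J$ be an even isometry from the bundle of $B$ to that of $A$, such that $J$ and $J^*$ are strongly continuous. If $\norm{\rho_\mu(A)-J\rho_\mu(B)J^*}\le\frac14$ over $P$ and $\norm{\rho_\mu(A)}\le\frac14$ over $P_0$, then $\ind A=\ind B$.
\end{lem}

\begin{proof}
Put $\Pi_\infty=(1-\Gamma)/2$. Consider continuous families of projections $\Pi$ such that $\Pi-\Pi_\infty$ is compact, and of norm less than $1$ over $P_0$. For these, $\Pi_\infty:\operatorname{im}\Pi\to\operatorname{im}\Pi_\infty$ is Fredholm, and invertible over $P_0$. Its index is a homotopy invariant of $\Pi$.

The operator $\Pi=\Pi_\infty+i\Gamma\rho_\mu(A)$ is the projection onto the graph of $-iA^+/\mu$, so it gives $\ind A$. Likewise $\Pi'=\Pi_\infty+i\Gamma J\rho_\mu(B)J^*$ gives $\ind B$, because it equals $\Pi_\infty$ on the orthogonal complement of the image of $J$. As $\norm{\Pi-\Pi'}\le\frac14$, the spectral projections of $(1-s)\Pi+s\Pi'$ for $]\frac12,\infty[$ join $\Pi$ to $\Pi'$ and stay within $\frac12$ of $\Pi$. Over $P_0$ they stay within $\frac34$ of $\Pi_\infty$.
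\end{proof}

\section{The family on the osculating groups}\label{sec:family}

\subsection{Mohsen's operators}

\paragraph{Spinors and signs.}
Assume that $M$ is spin$^c$. Put
$$T=\g,\quad\hat M=M\quad(d\text{ even});\qquad T=\g\oplus\R e_0,\quad\hat M=M\times\R\quad(d\text{ odd}).$$
The bundle $T$ has even rank, and a splitting identifies its pullback with $T\hat M$. Let $W$ be its graded spinor bundle. For even $d$ we let $\cl(e_0)$ be the grading operator of $W$. For either parity, $W$ is then the spinor bundle of $\g\oplus\R e_0$.

We fix the sign conventions as follows. The orientation of $T$, hence of $\hat M$, and the Todd class $\Td(TM)=1+\cdots$ of the spin$^c$ structure are determined by
\begin{equation}\label{eq:todd}
\ch(\tau_W)=U_T\,\Td(TM)^{-1}.
\end{equation}
We identify $K^1(M)$ with $K^0(M\times\R)$ by sending an invertible family $u$, equal to $1$ modulo compact operators, to the index of the affine path from $1$ to $u$. For odd $d$, the integral over $M$ of $\ch[u]\Td(TM)$ is understood as the corresponding integral over $\hat M$.

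\paragraph{The representation $\pi^+$.}
Let $\delta$ be multiplication by $j$ on $\g_j$. The group $\bar G_x$ of \cite[Section 3]{Mo} is the semidirect product of the abelian group $\g_x^*\oplus\R Z$ by $G_x$, with
$$[\xi,X]=\xi\circ\ad_X+\langle\xi,\delta X\rangle Z\qquad(\xi\in\g_x^*,\ X\in\g_x)$$
and $Z$ central. The space $\g_j^*$ has degree $r+1-j$, and $Z$ has degree $r+1$. We identify the characters of $\g_x^*\oplus\R Z$ with the pairs $(q,z)\in\g_x\oplus\R$. The representation $\pi_x^+$ is induced from the character $(0,1)$.

We realise $\pi_x^+$ on $L^2(G_x)$ with $G_x$ acting by right translations. The substitution $g\mapsto g^{-1}$ turns this into the left regular model of \cite{Mo}. Then $\pi_x^+(\sigma_x(\D))=\D_0$, and the abelian subgroup acts at the point $g$ through the character $(0,1)\circ\Ad_g=(q(g),1)$. Expanding $\Ad_g=e^{\ad_g}$, and differentiating along $X\in\g_x$, we find
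\begin{equation}\label{eq:q}
q(g)=-\sum_{m\ge1}\frac{(-\ad_g)^{m-1}}{m!}\,\delta g,\qquad Xq=-[X,q]-\delta X.
\end{equation}
The component $q_j(g)$ is $-jg_j$ plus a polynomial in $g_1,\dots,g_{j-1}$ without constant term. So $q$ is a polynomial bijection with polynomial inverse.

\paragraph{The Dirac operator.}
The operator $\slashed D$ of \cite{Mo} is $\sum_l|D_l|^{k/l-1}D_l$, where $D_l$ is the Dirac operator along the part of degree $l$ of $\g_x^*\oplus\R Z$. In other words, it is the multiplier whose value at the character $(q,z)$ is $\cl(\Sigma(q,z))$, where
$$\Sigma(q,z)=\sum_{j=1}^r|q_j|^{\frac{k}{r+1-j}-1}q_j+|z|^{\frac k{r+1}-1}z\,e_0.$$
The operator $\psi(\slashed D)$ is obtained by replacing $z$ with $-z$. Define $v_x:G_x\to\g_x$ by
$$\Sigma(q(g),\pm1)=v_x(g)\pm e_0.$$
This map is continuous in $(x,g)$, and $|v_x(g)|\to\infty$ as $g\to\infty$, uniformly in $x$. If $g_j$ is the first nonzero component of $g$, then the $j$-th component of $v_x(g)$ is a negative multiple of $g_j$. Hence
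\begin{equation}\label{eq:degree}
s\,v_x(g)-(1-s)g\ne0\qquad(g\ne0,\ 0\le s\le1).
\end{equation}

Put
$$B_x=c\,\sigma_x(\D)+\cl(v_x)\quad\text{on }L^2(G_x,V_x\hot W_x).$$
The product $\#$ is the sum of two operators in a graded tensor product, followed, when both are graded, by passage to the part from even to odd vectors. So the operators
$$Q_x^+=\pi_x^+(\slashed D\#c\sigma(D)),\qquad Q_x^-=\pi_x^+(\psi(\slashed D)\#c\sigma(D))$$
which occur in the index formula are
\begin{equation}\label{eq:Q}
Q_x^\pm=\big(B_x\pm\cl(e_0)\big)^+\quad(d\text{ odd}),\qquad Q_x^\pm=B_x\pm\Gamma\quad(d\text{ even}).
\end{equation}

\subsection{Their class in $K$-theory}

\begin{lem}\label{lem:vtame}
The potentials $v_x$, $x\in M$, form a tame family at $t=0$. So do the potentials $n+v_x$, where $\g_x$ is embedded isometrically in a larger Euclidean space and $n\perp\g_x$.
\end{lem}

\begin{proof}
Let $\beta_\lambda$ multiply $q_j$ by $\lambda^{r+1-j}$ and $z$ by $\lambda^{r+1}$. The map $\Sigma$ is continuous, vanishes only at $0$, and satisfies $\Sigma\circ\beta_\lambda=\lambda^k\Sigma$. Given $\eta$, choose finitely many smooth real functions $\phi_a$ with compact support in $(\g_x\oplus\R)\setminus\{0\}$ such that
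$$\sum_a\sum_{m\in\Z}\phi_a^2\circ\beta_{2^{-m}}=1.$$
We take the supports so small that $|\Sigma(\zeta)-\Sigma(\zeta')|\le\eta|\Sigma(\zeta')|$ whenever $\zeta,\zeta'$ lie in the same one. This involves only the graded Euclidean structure, so one choice serves for all $x$.

Let $\iota(g)=(q(g),1)$, a proper map with $|\Sigma\circ\iota|=\langle v_x\rangle$. For $\ell=(a,m)$ put $\chi_\ell=\phi_a\circ\beta_{2^{-m}}\circ\iota$, and discard the functions that vanish identically. Let $\Phi_\ell$ be the value of $v_x$ at a point of $\supp\chi_\ell$. The overlap is bounded, $|v_x-\Phi_\ell|\le\eta\langle\Phi_\ell\rangle$ on $\supp\chi_\ell$, and $\langle\Phi_\ell\rangle$ is comparable to $2^{mk}$.

By \eqref{eq:q}, a left invariant field $X$ of weight $w$ is $\iota$-related to the linear vector field $\hat X(q,z)=(-[X,q]-z\,\delta X,\,0)$. The latter satisfies $\hat X(f\circ\beta_\lambda)=\lambda^{-w}(\hat Xf)\circ\beta_\lambda$. Hence $|X_0^I\chi_\ell|\le C2^{m|I|}$, uniformly in $x$, as required.

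For the last assertion, use the vectors $n+\Phi_\ell$ and note that $\langle n+\Phi_\ell\rangle\ge\langle\Phi_\ell\rangle$.
\end{proof}

\begin{prop}\label{prop:B}
There is $c_0>0$ such that, for $0<c<c_0$, the operator $B_x$ is essentially self-adjoint on $C_c^\infty$, and its resolvent is compact and norm continuous in $(x,c)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:pot} with $\mu=1$. Let $(x_m,c_m)\to(x,c)$, and let $R_m$, $R$ be the corresponding operators $(B+i)^{-1}$. Suppose that $f_m\to f$ weakly, and put $u_m=R_mf_m$. By \eqref{eq:pot}, $\D_0u_m$ and $|v_{x_m}|u_m$ are bounded in $L^2$. The first bound gives local compactness, by Proposition \ref{prop:est}, and the second makes $u_m$ uniformly small at infinity. So $(u_m)$ is relatively compact in $L^2$.

Any limit $u$ solves $(B_x+i)u=f$ as a distribution, so $u=Rf$ by essential self-adjointness. We have shown that $R_mf_m\to Rf$ in norm whenever $f_m\to f$ weakly. For a constant sequence $(x_m,c_m)$ this says that $R$ is compact. In general it then gives $\norm{R_m-R}\to0$.
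\end{proof}

Define $a\in K^0(\hat M)$ as the index of $(B_x)_{x\in M}$ if $d$ is even. If $d$ is odd, let $a$ be the index of $(B_x+s\cl(e_0))_{(x,s)\in M\times\R}$. The square of this operator is $B_x^2+s^2$, so it is invertible for $s\neq0$. By Proposition \ref{prop:B}, the class $a$ does not depend on $c\in\,]0,c_0[$.

\begin{prop}\label{prop:class}
For $0<c<c_0$, the operators $Q_x^\pm$ are invertible.
\begin{enumerate}
\item If $d$ is odd, $Q_x^+(Q_x^-)^{-1}$ is a continuous family of bounded invertible operators, equal to $1$ modulo compact operators, and its class is $a$.
\item If $d$ is even, the spectral flow $sf(Q^-,Q^+)\in K^0(M)$ along the affine path between the bounded transforms is defined and equals $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The operators $B_x\pm\cl(e_0)$, respectively $B_x\pm\Gamma$, have square $B_x^2+1$. This gives invertibility.

For odd $d$, we have $Q_x^+(Q_x^-)^{-1}=1+2\cl(e_0)(Q_x^-)^{-1}$. The affine path from $1$ to this operator is $(B_x+s\cl(e_0))^+(Q_x^-)^{-1}$, $s\in[-1,1]$, whose index is $a$.

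For even $d$, the affine path is $(B_x+s\Gamma)(B_x^2+2)^{-1/2}$, $s\in[-1,1]$. Now $B_x+s\Gamma$ is the $\#$-product of $B_x$ with the scalar path $s$, which has spectral flow $1$. So the class of the path in $K^1(M\times\R)$ is the Bott suspension of $\ind B$, that is, its spectral flow is $\ind B$.
\end{proof}

\section{The index theorem}\label{sec:index}

\paragraph{The embedding.}
Embed $M$ in a linear subspace of codimension two of $\R^N$, with $N$ even. Let $e_0,e_1$ be orthonormal vectors orthogonal to that subspace; $e_0$ is used only when $d$ is odd. Choose $\epsilon\le\frac14$ such that $(x,n)\mapsto x+n$ embeds the normal disc bundle of radius $2\epsilon$. Let $P$ be the closed normal disc bundle of radius $\epsilon$. We identify it with the set of points at distance at most $\epsilon$ from $M$, and write $P_0$ for its boundary.

Identify $\g$ with $TM\subset M\times\R^N$ by the isometric factor in the polar decomposition of the splitting. Then $d\kappa_x^0(0)$ is positive definite. Taking the ball in Proposition \ref{prop:chart} small enough, we have
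\begin{equation}\label{eq:pos}
\langle\kappa_x(g)-x,\,g\rangle>0\qquad(g\ne0).
\end{equation}

Now $T$ is a subbundle of $M\times\R^N$. Let $\nu$ be its orthogonal complement, and $S$ the graded spinor module of $\R^N$. Since the complex Clifford algebra of $T$ is $\End(W)$, there is a Clifford module $W'$ over $\nu$ with
\begin{equation}\label{eq:WW}
W\hot W'\cong M\times S
\end{equation}
as Clifford modules over $T\oplus\nu$. Namely, $W'$ is the bundle of maps $W\to S$ commuting with $T$.

The normal bundle of $M$ is the total space of the pullback of $\nu$ to $\hat M$. So $a\cdot\tau_{W'}$ is an element of $K^0(P,P_0)$. Let $\jmath_*:K^0(P,P_0)\to K^0(\R^N)$ be extension by zero.

\begin{theorem}\label{thm:K}
In $K^0(\R^N)$ one has $\Ind_a(D)\,\tau_S=\jmath_*(a\cdot\tau_{W'})$.
\end{theorem}

\begin{proof}
Neither side depends on $c$. We take $c$ small enough for the finitely many uses of Proposition \ref{prop:pot} below. All potentials have values in $\R^N$, and $y$ denotes the variable on $M$. On $M$ the potentials are bounded, so the resolvents are compact and depend continuously on the parameters.

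\emph{Step 1: the first computation.} Let $p$ range over a closed ball of radius larger than $\epsilon+\max_M|y|$. The operators $c\,\D+\cl(p-sy)$, $s\in[0,1]$, are invertible for $p$ on the boundary, because $(c\,\D+\cl(p))^2\ge|p|^2$. At $s=0$ the index is $\Ind_a(D)\,\tau_S$, by multiplicativity. At $s=1$ the operator is invertible for all $p$ outside the interior of $P$, by Example \ref{ex:tame}.1 and \eqref{eq:inv}. Therefore
\begin{equation}\label{eq:step1}
\Ind_a(D)\,\tau_S=\jmath_*\ind\big(c\,\D+\cl(n+x-y)\big)_{(x,n)\in P}.
\end{equation}

\emph{Step 2: a change of potential.} On $G_x$ put $\phi=\min(1,\max(0,2-|v_x|))$ and
$$\omega_x=\phi\,v_x+(1-\phi)e_1,\qquad\omega_x'(g)=-\phi\,g+(1-\phi)e_1.$$
Transport these to functions $\omega_{x,t}$, $\omega'_{x,t}$ on $M$ as in Example \ref{ex:tame}.2. We claim that the two affine homotopies
$$n+x-y\ \rightsquigarrow\ n+\omega'_{x,1}\ \rightsquigarrow\ n+\omega_{x,1}$$
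have no zeros when $|n|=\epsilon$. At $y=x$ both are constantly equal to $n$, so let $y\ne x$.

The first homotopy is $n+(1-s)(x-y)+s\,\omega'_{x,1}(y)$. Suppose that $y=\kappa_x(g)$ with $\phi(g)>0$. Then its scalar product with $g$ is negative, by \eqref{eq:pos}. Otherwise $\omega'_{x,1}(y)=e_1$. At a zero, the $e_1$-component would give $s\le\epsilon$. The other components would give $y=x+n'/(1-s)$, where $n'$ is the projection of $n$ to $e_1^\perp$. The vector $n'/(1-s)$ is normal to $M$ at $x$ and has length at most $2\epsilon$, so $y=x$, a contradiction.

In the second homotopy, the component in $T_xM$ is nonzero where $\phi>0$, by \eqref{eq:degree}. Elsewhere the value is $n+e_1\ne0$. This proves the claim.

By compactness, Example \ref{ex:tame}.1 and \eqref{eq:inv}, the operators are invertible over $P_0$ throughout both homotopies. So the index in \eqref{eq:step1} is that of the family $A_{p,1}$, where for $p=(x,n)\in P$ and $t\in\,]0,1]$
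$$A_{p,t}=c\,\D_t+\cl(n+\omega_{x,t}).$$

\emph{Step 3: the zoom.} We compare $A_{p,t}$ with the operator
$$B_p=c\,\sigma_x(\D)+\cl(n+v_x)\quad\text{on }L^2(G_x,V_x\hot S).$$
By \eqref{eq:WW} and Proposition \ref{prop:B}, the family $B_p$ has compact norm continuous resolvent. It is invertible for $n\ne0$, and multiplicativity gives $\ind(B_p)=a\cdot\tau_{W'}$.

Let $\Omega_x=\{|v_x|\le1\}$. On this compact set $\omega_x=v_x$. Outside it, $|\omega_x|\ge1/\sqrt2$ and $|v_x-\omega_x|\le2|v_x|$. Since $|n|\le\frac14$ and $n\perp v_x$, we obtain
\begin{gather}
|n+v_x|\ge1\quad\text{and}\quad|n+\omega_x|\ge\tfrac13\qquad\text{outside }\Omega_x,\label{eq:out}\\
|v_x-\omega_x|\le6\,|n+v_x|\,|n+\omega_x|\qquad\text{everywhere}.\label{eq:diff}
\end{gather}
Also $|n+\omega_x|\ge\epsilon$ everywhere when $|n|=\epsilon$.

Put $\mu=\epsilon/100$. By Example \ref{ex:tame}.2 and Lemma \ref{lem:vtame}, for small $c$ the estimates \eqref{eq:pot} hold with this $\mu$ for all the $A_{p,t}$ and all the $B_p$. Fix such a $c$. By \eqref{eq:inv}, $\norm{\rho_\mu(A_{p,t})}\le\frac14$ over $P_0$ for every $t\in\,]0,1]$. In particular $\ind(A_{p,t})$ does not depend on $t$. Since $66\mu<\frac14$, Lemma \ref{lem:stab} and the next lemma show that it equals $\ind(B_p)$. With \eqref{eq:step1}, this proves the theorem.
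\end{proof}

\begin{lem}\label{lem:zoom}
With this choice of $\mu$ and $c$,
$$\limsup_{t\to0}\ \sup_{p\in P}\ \norm{\rho_\mu(A_{p,t})-J_{x,t}\,\rho_\mu(B_p)\,J_{x,t}^*}\le66\mu.$$
\end{lem}

\begin{proof}
Let $t_m\to0$ and $p_m=(x_m,n_m)\to p=(x,n)$, and let $f_m$ be unit vectors. Write $J_m=J_{x_m,t_m}$ and
$$u_m=\rho_\mu(A_{p_m,t_m})f_m,\qquad u_m'=\rho_\mu(B_{p_m})J_m^*f_m.$$
It suffices to show that $\limsup\norm{u_m-J_mu_m'}\le66\mu$ along a subsequence. By \eqref{eq:pot}, $\D_{t_m}u_m$ is bounded, and
\begin{equation}\label{eq:small}
\norm{\,|n_m+\omega_{x_m,t_m}|\,u_m}\le3\mu,\qquad\norm{\,|n_m+v_{x_m}|\,u_m'}\le3\mu.
\end{equation}

Using Proposition \ref{prop:est}, pass to a subsequence such that $J_m^*f_m\to f$ weakly and $J_m^*u_m\to u$ in $L^2_{\mathrm{loc}}$. Then $u\in L^2$ and $\norm{\,|n+\omega_x|u}\le3\mu$. Also $u_m'\to u'=\rho_\mu(B_p)f$ in norm, because the resolvent of $B_p$ is compact and continuous. By Proposition \ref{prop:chart},
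$$\big(c\,\D_0+\cl(n+\omega_x)+i\mu\big)u=\mu f=(B_p+i\mu)u'$$
as distributions. For $\varphi\in C_c^\infty$ it follows, using \eqref{eq:diff} and \eqref{eq:pot}, that
\begin{align*}
|\langle u-u',(B_p-i\mu)\varphi\rangle|&=|\langle u,\cl(v_x-\omega_x)\varphi\rangle|\\
&\le6\,\norm{\,|n+\omega_x|u}\,\norm{\,|n+v_x|\varphi}\le54\mu\,\norm{(B_p-i\mu)\varphi}.
\end{align*}
The vectors $(B_p-i\mu)\varphi$ are dense, so $\norm{u-u'}\le54\mu$.

The sets $\Omega_{x_m}$ lie in a fixed compact set. Hence the norm of $u_m-J_mu_m'$ on $\kappa_{x_m,t_m}(\Omega_{x_m})$ is at most $54\mu+o(1)$. On the complement it is at most $9\mu+3\mu$, by \eqref{eq:out} and \eqref{eq:small}.
\end{proof}

\paragraph{The formula.}
We can now prove the main theorem of \cite{Mo}.

\begin{theorem}\label{thm:main}
Let $M$ be a closed filtered spin$^c$ manifold, and $D$ a differential operator of order $k\ge1$ between vector bundles on $M$ which satisfies the Rockland condition. There is $c_0>0$ such that, for $0<c<c_0$, the classes below are defined and
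\begin{enumerate}
\item if $\dim M$ is odd,
$$\Ind_a(D)=\int_M\ch\Big[\pi_x^+(\slashed D\#c\sigma(D))\,\pi_x^+(\psi(\slashed D)\#c\sigma(D))^{-1}\Big]\Td(TM);$$
\item if $\dim M$ is even,
$$\Ind_a(D)=\int_M\ch\Big[sf\big(\pi_x^+(\psi(\slashed D)\#c\sigma(D)),\,\pi_x^+(\slashed D\#c\sigma(D))\big)\Big]\Td(TM).$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:class}, the class in brackets is $a$ in both cases. Orient $\R^N$, and orient $\nu$ so that $T\oplus\nu=M\times\R^N$ as oriented bundles. Write $\ch(\tau_S)=b\,U_{\R^N}$, where $b=\pm1$. By \eqref{eq:WW}, $\tau_W\tau_{W'}$ is the pullback of $\tau_S$. Together with \eqref{eq:todd}, this gives $\ch(\tau_{W'})=b\,U_\nu\Td(TM)$. Take the Chern character in Theorem \ref{thm:K} and integrate over $\R^N$. The result is
$$b\,\Ind_a(D)=b\int_{\hat M}\ch(a)\Td(TM).\qedhere$$
\end{proof}

\begin{rem}
The variant in \cite{Mo} for oriented manifolds, with the signature operator, has the same proof. The spin$^c$ structure was used only to obtain \eqref{eq:WW} with $b\ne0$. If $M$ is oriented, let $W$, $W'$ and $S$ be the complex Clifford algebras of $T$, $\nu$ and $\R^N$. Each acts on itself from the left and is graded by left multiplication by its chirality element $\gamma$. The algebra isomorphism $W\otimes W'\to M\times S$ given by $\xi\otimes1\mapsto\xi$ and $\gamma_T\otimes n\mapsto n$ yields \eqref{eq:WW}, and $b=\pm2^{N/2}$. The formula then holds with $\Td(TM)$ replaced by the inverse of $\ch(\tau_W)/U_T$.
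\end{rem}

\appendix

\section{Proofs of the rescaling statements}\label{app}

Proposition \ref{prop:chart} is a form of the nilpotent approximation \cite{RS,vEY}. We include a proof for completeness.

\begin{proof}[Proof of Proposition \ref{prop:chart}]
Fix a splitting, so that $\g_j$ is a complement of $H^{j-1}$ in $H^j$. Extend each $\xi\in\g_x$ to a vector field $E_\xi$ on $M$, smoothly in $(x,\xi)$ and linearly in $\xi$, so that $E_\xi$ is a section of $H^j$ when $\xi\in\g_{x,j}$. For example, embed $\g_j$ in a trivial bundle and project constant sections. Let $\kappa_x^0(g)$ be the image of $x$ under the time one flow of $E_g$. Its differential at $0$ is the splitting, so it is a chart on a ball whose radius is independent of $x$. For $t>0$ the required smoothness is clear. Near a point of $\g\times\{0\}$ we have $\kappa_{x,t}=\kappa_x^0\circ\alpha_t$.

Let $\xi_a$ be a homogeneous basis of $\g_x$, with weights $w_a$, and put $E_a=E_{\xi_a}$. Near $x$ the $E_a$ form a frame, and $[E_a,E_b]=\sum_eC_{ab}^eE_e$, where $C_{ab}^e=0$ for $w_e>w_a+w_b$. For $w_e=w_a+w_b$, the numbers $C_{ab}^e(x)$ are the structure constants of $\g_x$.

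Pull back the dual coframe by $\kappa_x^0$ to a $\g_x$-valued one-form $\vartheta$. It satisfies $\vartheta_{sg}(g)=g$ and $d\vartheta(\cdot,\cdot)=-C(\vartheta\,\cdot,\vartheta\,\cdot)$. Pulling this equation back by $(s,s')\mapsto s(g+s'\xi)$ shows that $\zeta(s)=s\,\vartheta_{sg}(\xi)$ solves the linear equation
$$\zeta'(s)=\xi-C_{\kappa_x^0(sg)}\big(g,\zeta(s)\big),\qquad\zeta(0)=0.$$
The coframe dual to the fields $\kappa_{x,t}^*(t^{w_a}E_a)$ is $\alpha_t^{-1}\circ\alpha_t^*\vartheta$. It is given by the same equation with coefficients $t^{w_a+w_b-w_e}C_{ab}^e\circ\kappa_{x,t}$. These extend smoothly to $t=0$, where they become the structure constants of $\g_x$. So the coframe extends smoothly, and at $t=0$ it is $\frac{1-e^{-\ad_g}}{\ad_g}$, the left Maurer--Cartan form. Hence $\kappa_{x,t}^*(t^{w_a}E_a)$ extends smoothly, with value the left invariant field $\xi_a$.

A field $X$ of weight $j$ is $\sum_{w_a\le j}f_aE_a$. So $\kappa_{x,t}^*(t^jX)$ extends smoothly, with value $\sum_{w_a=j}f_a(x)\xi_a=[X]_x$. The connection and the Jacobian add to $J^*X_tJ$ a term of order zero of the form $t^jb_X(x,\alpha_tg)$, with $b_X$ smooth, and this vanishes at $t=0$. The statement for $\D_t=\sum t^{k-|I|}a_IX_t^I$ follows.
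\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
1. Filter $M\times S^1$ by the bundles $H^j\oplus TS^1$, $j\ge1$. The osculating groups are $G_x\times\R$. In an irreducible representation, the symbol of $L=\D+i(-i\partial_\theta)^k$ is $\pi(\sigma_x(\D))+iz^k$ with $z\in\R$. Its first term is symmetric, so it is injective if $z\ne0$. If $z=0$ and $\pi$ is nontrivial, it is injective by hypothesis. The same holds for $L^t$.

Apply Theorem \ref{thm:max} with $L'=X_1^I\partial_\theta^{k-|I|}$ to $u\,e^{i\lambda\theta}$. This gives \eqref{eq:est} for $t=1$ and integers $\lambda\ge1$, hence for all real $\lambda\ge1$. Replacing $\lambda$ by $\lambda/t$ gives it for $t\in\,]0,1]$. For $t=0$, apply it to $J_{x,t}u$ and let $t\to0$, using Proposition \ref{prop:chart}. The same argument applies to every power of $\D$.

2. For $t>0$ the operators $\D_t\pm i$ are hypoelliptic by Theorem \ref{thm:max}. So the deficiency vectors of $\D_t$ are smooth, and they vanish by symmetry.

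For $t=0$, let $f\in C_c^\infty(G_x,V_x)$ and consider the smooth sections $u_t=(\D_t\pm i)^{-1}J_{x,t}f$. For every $m$, the norms $\norm{\D_t^mu_t}\le\norm{\D_t^mJ_{x,t}f}$ are bounded as $t\to0$. By part 1 for the powers of $\D$, $\norm{X_t^Iu_t}$ is bounded for every word $I$. A weak limit point $u$ of $J_{x,t}^*u_t$ therefore satisfies $(\D_0\pm i)u=f$ and $X_0^Iu\in L^2$ for all $I$. In particular $u$ is smooth.

If $\chi\in C_c^\infty(G_x)$ equals $1$ near $0$, then $(\chi\circ\alpha_s)u\to u$ in the graph norm of $\D_0$ as $s\to0$. So $(\D_0\pm i)C_c^\infty$ is dense. This argument also applies to the powers of $\D$. Consequently the closure of $\D_t^r$ on $C_c^\infty$ is the $r$-th power of the closure of $\D_t$.

3. Write $u_m=u_m'+u_m''$, where $u_m'$ is the spectral projection of $u_m$ for $\D_{t_m}$ on $[-\Lambda,\Lambda]$. Then $\norm{u_m''}\le C/\Lambda$. For fixed $\Lambda$, the sequence $\D_{t_m}^ru_m'$ is bounded. All weights are at most $rk$, so parts 1 and 2 for $\D^r$ show that $X_{t_m}u_m'$ is bounded for every $X$.

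The principal parts of the operators $J^*X_tJ$ are vector fields which depend smoothly on $(x,t)\in M\times[0,1]$ and span the tangent space at every point. So $J_{x_m,t_m}^*u_m'$ is locally bounded in the classical Sobolev space of order one. By Rellich's theorem it is relatively compact in $L^2_{\mathrm{loc}}$. Since $\Lambda$ is arbitrary, the same is true of $J_{x_m,t_m}^*u_m$.
\end{proof}

\end{document}
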